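\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oish}{\widetilde{O}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Optimal Vertex Fault-Tolerant Spanners by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz and Robelle [SODA '21] showed that an $f$-vertex fault-tolerant $(2k-1)$-spanner of the optimal size $O(f^{1-1/k}n^{1+1/k})$ can be computed in expected time $\Oish(f^{1-1/k}n^{2+1/k}+mf^2)$, and they derandomized their algorithm at some cost in time. We give one short proof of both results. Our algorithm is deterministic and takes time $\Oish(f^{1-1/k}n^{2+1/k})$ for every $f$. The proof uses no probability and no algebra: fault tolerance follows from the pigeonhole principle, and the size bound from a single double count. Separately, we show that if any polynomial running time will do, it suffices to replace the NP-hard test in the fault-tolerant greedy algorithm by its linear relaxation.
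\end{abstract}

\section{Introduction}

A subgraph $H$ of a weighted graph $G=(V,E,w)$ is a \emph{$t$-spanner} if its shortest-path distances satisfy $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$ \cite{PS89,PU89}. The standard construction is the greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93}, which scans the edges from lightest to heaviest and keeps those that do not yet have a good detour. For $t=2k-1$ its output has no cycle of at most $2k$ edges, and so it has size $O(n^{1+1/k})$ on an $n$-node input. Our aim is a proof that is nearly as direct when vertices can fail.

\subsection{Fault Tolerance}

\begin{definition}
A subgraph $H\subseteq G$ is an \emph{$f$-vertex fault-tolerant ($f$-VFT) $t$-spanner} if $H\setminus F$ is a $t$-spanner of $G\setminus F$ for every set $F$ of at most $f$ vertices.
\end{definition}

Table~\ref{tab:prior} lists the bounds most relevant to us. The first construction for general graphs, by Chechik, Langberg, Peleg and Roditty~\cite{CLPR10}, had size exponential in $f$. Dinitz and Krauthgamer~\cite{DK11} made the dependence polynomial by taking the union of ordinary spanners of many small random induced subgraphs. The right size turned out to be $\Theta(f^{1-1/k}n^{1+1/k})$. The lower bound, which assumes the Erd\H{o}s girth conjecture, and the upper bound for fixed $k$ are from~\cite{BDPW18}. The upper bound for all $k$ is due to Bodwin and Patel~\cite{BP19}. Both papers analyze the \emph{FT-greedy algorithm}, which keeps an edge when some $f$ faults destroy all of its good detours. That test is NP-hard. Dinitz and Robelle~\cite{DR20} approximated it, and lost a factor of $k$ in the size.

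\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcl}
\toprule
\textbf{Size} & \textbf{Time} & \textbf{Deterministic?} & \textbf{Reference}\\
\midrule
$O(f^{1-1/k}n^{1+1/k})$ & $mn^{O(f)}$ & \checkmark & \cite{BP19}\\
$O(kf^{1-1/k}n^{1+1/k})$ & $\Oish(f^{2-1/k}mn^{1+1/k})$ & \checkmark & \cite{DR20}\\
$O(f^{1-1/k}n^{1+1/k})$ & $\Oish(f^{1-1/k}n^{2+1/k}+mf^2)$ & & \cite[Thm.~1.1]{BDR21}\\
$O(f^{1-1/k}n^{1+1/k})$ & $\Oish(f^{4-1/k}n^{2+1/k}+mf^5)$ & \checkmark & \cite[Thm.~1.2]{BDR21}\\
$\Oish(f^{1-1/k}n^{1+1/k})$ & $\Oish(m)$ & & \cite{Par22}\\
$O(f^{1-1/k}n^{1+1/k})$ & $\Oish(f^{1-1/k}n^{2+1/k})$ & \checkmark & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Algorithms for $f$-VFT $(2k-1)$-spanners. The input has $n$ nodes and $m$ edges, and $\Oish$ hides powers of $\log n$.}
\label{tab:prior}
\end{table}

Bodwin, Dinitz and Robelle~\cite{BDR21} were the first to reach optimal size in polynomial time. Their main theorem is a randomized algorithm with expected time $\Oish(f^{1-1/k}n^{2+1/k}+mf^2)$. Their deterministic algorithm matches this time when $f\ge n^{\Omega(1)}$, and Karthik and Parter~\cite{KP21} sketch how to match it for all $f$ using algebraic codes. Parter~\cite{Par22} later achieved near-linear time, but with polylogarithmic factors in the size.

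\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
Given a weighted $n$-node graph and integers $f,k\ge1$, one can deterministically compute an $f$-VFT $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges in time
\[
\Oish\left(f^{1-1/k}n^{2+1/k}\right).
\]
The hidden constants are absolute.
\end{theorem}

This implies Theorems~1.1, 1.2 and~1.3 of~\cite{BDR21}, and it removes the term $mf^2$. The proof is Section~\ref{sec:main}. It relies only on three standard facts, which we prove in Section~\ref{sec:prelim}.

\subsubsection{A First Algorithm}

We begin with an observation that gives optimal size in polynomial time, though not the time bound of Theorem~\ref{thm:main}. Let the faults in the FT-greedy algorithm be \emph{fractional}, so that the edge test becomes a linear program. A relaxation of this kind was used for a different fault model in~\cite{BHP24}, where it is rounded at a loss. Here no rounding is needed, because Markov's inequality lets the sampling argument of~\cite{BP19} work with the fractional solution itself. The details are in Section~\ref{sec:lp}, on which nothing else depends.

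\subsubsection{The Main Algorithm}

The outline comes from \cite[Section~5]{BDR21}. We fix several colorings of $V$, keep a small graph on each union of two color classes, and let these graphs vote on each edge. We call the small graphs \emph{cells}. Three changes to this outline remove most of the analysis.

\begin{enumerate}
\item \emph{An edge enters only the cells that voted for it.} In~\cite{BDR21} an accepted edge enters every subgraph that contains its endpoints. The size analysis then draws a random subgraph, deletes edges to destroy its short cycles, and estimates what survives. Our cells never contain a short cycle, so the size bound is one inequality. The same fact bounds the work done in each cell.

\item \emph{An edge has exactly one cell in each coloring.} So all edges have the same number of voters, and there is no need to search for them; that search is the source of the term $mf^2$. Correctness needs only that no two vertices share a color too often. The randomized proof of~\cite{BDR21} uses Chernoff bounds and a union bound over all fault sets at this point.

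\item \emph{The colorings are chosen greedily.} The time bound is at least $fn^2$, so we can afford a counter for every pair of vertices. One paragraph then replaces the random sets and both hash families of~\cite{BDR21}, as well as the codes of~\cite{KP21}, with no cases depending on $f$.
\end{enumerate}

We also use plain distance tables, as Roditty and Zwick~\cite{RZ11} do for ordinary spanners, in place of layered digraphs and a reachability data structure.

\section{Preliminaries and Notation}\label{sec:prelim}

Graphs are simple and undirected, weights are nonnegative, and $n\ge2$. We write $[a]=\{1,\dots,a\}$. Comparisons of weights and operations on $O(\log n)$-bit integers take constant time. A path is \emph{short} if it has at most $2k-1$ edges, whatever their weights.

We assume $f\le n$, since otherwise $G$ itself is small enough. We also assume $k\le\lceil\log_2n\rceil$: lowering $k$ to this value improves the stretch and at most doubles $f^{1-1/k}n^{1+1/k}=fn(n/f)^{1/k}$.

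Both algorithms scan the edges in nondecreasing order of weight, and either add each edge to $H$ or discard it. An edge $(u,v)$ is \emph{protected} if, when it is scanned, for every $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$ the current graph $H$ has a short $u$--$v$ path avoiding $F$.

\begin{lemma}[see \cite{DR20}]\label{lem:protected}
If every discarded edge is protected, then $H$ is an $f$-VFT $(2k-1)$-spanner.
\end{lemma}
\begin{proof}
Take a shortest path in $G\setminus F$, and replace each discarded edge $e$ on it by a short path of earlier edges of $H$ that avoids $F$. This replacement weighs at most $(2k-1)w(e)$.
\end{proof}

\begin{lemma}[Moore bound]\label{lem:moore}
A graph with at most $N$ vertices and no cycle of at most $2k$ edges has at most $2N^{1+1/k}$ edges.
\end{lemma}
\begin{proof}
Otherwise, repeatedly deleting vertices of degree at most $2N^{1/k}$ leaves a nonempty graph whose degrees exceed $N^{1/k}+1$. More than $N$ non-backtracking $k$-edge walks start at any one of its vertices. Two of them end at the same vertex, and their union contains a cycle of at most $2k$ edges.
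\end{proof}

\begin{lemma}[\cite{ES81,RZ11}]\label{lem:table}
Suppose $M$ edges are inserted one at a time into an edgeless graph on $N$ vertices. In total time $O(N^2+kNM)$ one can maintain a table that shows which pairs are joined by a short path.
\end{lemma}
\begin{proof}
For each source $s$ we maintain $D[x]$, the smaller of $2k$ and the unweighted distance from $s$ to $x$. Initially $D[s]=0$ and the other entries are $2k$. To \emph{relax} an edge from $x$ to $y$, check whether $D[y]>D[x]+1$; if so, set $D[y]=D[x]+1$ and relax all edges out of $y$. Each new edge is relaxed in both directions. Afterwards $D[y]\le D[x]+1$ along every edge, and each entry below $2k$ is the length of a walk from $s$, so $D$ is correct. An entry drops at most $2k$ times, so each edge is relaxed $O(k)$ times per source.
\end{proof}

\section{Polynomial Time from Fractional Faults}\label{sec:lp}

A \emph{fractional fault set} for an edge $(u,v)$ is a function $y:V\to\mathbb{R}_{\ge0}$ with $y(u)=y(v)=0$ and $\sum_xy(x)\le f$, such that $\sum_{x\in P}y(x)\ge1$ for every short $u$--$v$ path $P$ in the current graph $H$.

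\begin{algorithm}[H]
\caption{Fractional FT-greedy algorithm}\label{alg:lp}
\begin{algorithmic}[1]
\STATE $H\leftarrow(V,\emptyset)$
\FORALL{$e\in E$, from lightest to heaviest}
  \STATE Add $e$ to $H$ if it has a fractional fault set $y_e$
\ENDFOR
\RETURN $H$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg:lp} returns an $f$-VFT $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges in polynomial time.
\end{theorem}
\begin{proof}
\emph{Correctness.} If a set $F$ shows that an edge is not protected, then the indicator function of $F$ is a fractional fault set, and the edge is added. So Lemma~\ref{lem:protected} applies.

\emph{Size.} Put each vertex in $S$ independently with probability $p=1/(2f)$. Let $H'$ consist of the edges $e\in E(H)$ that have both ends in $S$ and satisfy $\sum_{x\in S}y_e(x)<1$. This sum has mean at most $1/2$ and does not involve the ends of $e$, so $\Pr[e\in H']\ge p^2/2$ by Markov's inequality. The graph $H'$ has no cycle of at most $2k$ edges, since the last edge $e$ added to such a cycle would have $\sum_{x\in S}y_e(x)\ge1$. By Lemma~\ref{lem:moore} and Jensen's inequality,
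\[
\frac{p^2}{2}\,|E(H)|\le2\E\left[|S|^{1+1/k}\right]\le2\left(\E\left[|S|^2\right]\right)^{(1+1/k)/2}\le6(pn)^{1+1/k},
\]
where we used $\E[|S|^2]\le(pn)^2+pn\le3(pn)^2$. Hence $|E(H)|\le24f^{1-1/k}n^{1+1/k}$.

\emph{Time.} Introduce variables $z_{x,j}$ for $x\in V$ and $0\le j\le2k-1$. Replace the path constraints by $z_{u,0}=0$, by $z_{v,j}\ge1$ for all $j$, and by $z_{x',j+1}\le z_{x,j}+y(x')$ for all $j<2k-1$ and all $x,x'$ adjacent in $H$. Summing along a path recovers its constraint. Conversely, given a fractional fault set, let $z_{x,j}$ be the smaller of $1$ and the least $y$-weight of a $j$-edge walk from $u$ to $x$ (which is $\infty$ if there is no such walk). So the test is a linear program of polynomial size, and can be solved in polynomial time~\cite{Kha79}.
\end{proof}

\section{A Fast Deterministic Algorithm}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Throughout, let
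\[
r=\lceil4\log_2n\rceil,\qquad L=4fr,\qquad N=2\lceil n/f\rceil\le4n/f.
\]

\subsection{The Colorings}

The next lemma builds a balanced code of large distance by the method of conditional expectations. The technique is standard; Porat and Rothschild~\cite{PR11} use it to build linear codes with comparable parameters, and do so faster than we need.

\begin{lemma}\label{lem:colorings}
In time $O(Ln^2)$ one can compute colorings $h_1,\dots,h_L:V\to[13f]$ such that
\begin{enumerate}
\item every color class has at most $\lceil n/f\rceil$ vertices, and
\item any two distinct vertices have the same color in at most $r$ of the colorings.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each pair of vertices a \emph{penalty}, initially $1$. We build the colorings in turn, and after each one we double the penalties of its monochromatic pairs.

To build a coloring, go through the vertices in any order. Call a color \emph{full} once this coloring has used it $\lceil n/f\rceil$ times. At most $f$ colors are full, so at least $12f$ are not. Give the next vertex $v$ the non-full color that minimizes the total penalty between $v$ and the earlier vertices of that color. By averaging, this is at most a $1/(12f)$ fraction of the penalty between $v$ and all earlier vertices. Summing over $v$, the monochromatic pairs carry at most a $1/(12f)$ fraction of the total penalty. So after all $L$ colorings the total penalty is at most
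\[
n^2\left(1+\frac1{12f}\right)^{4fr}\le2^{r/2}\exp(r/3)\le2^r.
\]
Hence no penalty was doubled more than $r$ times. All numbers have $O(\log n)$ bits, and choosing one color takes time $O(n+f)=O(n)$.
\end{proof}

\subsection{The Algorithm and Its Analysis}

For each $i\in[L]$ and each set $A$ of one or two colors, we keep a graph on the vertex set $h_i^{-1}(A)$, called a \emph{cell}. There are at most $L(13f)^2$ cells, and each has at most $N$ vertices. For an edge $e=(u,v)$, let $C_i(e)$ be the cell given by $i$ and $A=\{h_i(u),h_i(v)\}$.

\begin{algorithm}[H]
\caption{Deterministic $f$-VFT $(2k-1)$-spanner algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the colorings of Lemma~\ref{lem:colorings}; start with no edges in $H$ or in any cell
\FORALL{$e=(u,v)\in E$, from lightest to heaviest}
  \STATE $I\leftarrow\{i\in[L]: C_i(e)\text{ has no short $u$--$v$ path}\}$
  \IF{$|I|\ge L/2$}
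    \STATE Add $e$ to $H$, and to $C_i(e)$ for each $i\in I$
  \ENDIF
\ENDFOR
\RETURN $H$
\end{algorithmic}
\end{algorithm}

Correctness is the count by which Kautz and Singleton~\cite{KS64} obtain superimposed codes from codes of large distance.

\begin{lemma}\label{lem:correct}
The output $H$ is an $f$-VFT $(2k-1)$-spanner.
\end{lemma}
\begin{proof}
Suppose $e=(u,v)$ is discarded, and let $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. More than $L/2=2fr$ of the cells $C_i(e)$ contain a short $u$--$v$ path. A vertex $x\in F$ lies in $C_i(e)$ only if $h_i(x)=h_i(u)$ or $h_i(x)=h_i(v)$, which happens for at most $2r$ indices $i$. So $F$ meets at most $2fr$ of these cells, and one of the paths avoids $F$. Every cell is a subgraph of the current $H$, so $e$ is protected. Now apply Lemma~\ref{lem:protected}.
\end{proof}

\begin{lemma}\label{lem:size}
Every cell has at most $2N^{1+1/k}$ edges, and $|E(H)|=O(f^{1-1/k}n^{1+1/k})$.
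\end{lemma}
\begin{proof}
An edge enters a cell only if the cell has no short path between its ends. So no cell has a cycle of at most $2k$ edges, and Lemma~\ref{lem:moore} gives the first claim. Every edge of $H$ was added to at least $L/2$ cells, so
\[
\frac L2\,|E(H)|\ \le\ \sum_{\text{cells }C}|E(C)|\ \le\ L(13f)^2\cdot2N^{1+1/k}.
\]
Thus $|E(H)|=O\left(f^2(n/f)^{1+1/k}\right)=O(f^{1-1/k}n^{1+1/k})$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in time $O(kf^{1-1/k}n^{2+1/k}\log n)$.
\end{lemma}
\begin{proof}
Keep the table of Lemma~\ref{lem:table} for each cell, indexing each vertex by its color and its position in its color class. By Lemma~\ref{lem:size}, one table costs $O(kN^{2+1/k})$ over the whole run. So all the tables together cost
\[
O\left(Lf^2\cdot k(n/f)^{2+1/k}\right)=O\left(kf^{1-1/k}n^{2+1/k}\log n\right).
\]
The remaining work is to compute the colorings, sort the edges, and make $L$ table lookups per edge. This takes time $O(Ln^2)=O(fn^2\log n)$, which is within the bound because $f\le n$.
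\end{proof}

Since $k\le\lceil\log_2n\rceil$, Lemmas~\ref{lem:correct}, \ref{lem:size} and~\ref{lem:time} prove Theorem~\ref{thm:main}.

\section{Conclusion and Open Questions}

Algorithm~\ref{alg:main} retains two further features of the algorithms of~\cite{BDR21}. Its output also tolerates $f$ edge faults: when replacing a discarded edge $(u,v)$, treat each other failed edge as a failure of one of its ends outside $\{u,v\}$. Also, the size analysis does not depend on the Moore bound being tight. It gives $O(f^2)$ times the largest number of edges in an $N$-vertex graph of girth greater than $2k$.

We do not address the question from~\cite{BDR21} of whether optimal size is possible in time $\Oish(m)$, which Parter~\cite{Par22} answers up to polylogarithmic factors in the size. Faster distance tables and colorings would not be enough for our algorithm, since the vote alone takes $\Theta(f\log n)$ steps per edge.

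\end{document}
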